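\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=5.65in,height=8.15in,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Zbar}{\overline{\Z}}
\newcommand{\bH}{\mathbf{H}}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\tr}{tr}

\begin{document}

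\title[Local systems, large fundamental groups, and duality]
{Local systems and duality on quasi-projective varieties with large
fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be a smooth, complex quasi-projective variety in which every curve
has infinite monodromy in some linear representation of $\pi_1(U)$. We prove
that the cohomology of $U$ with group ring coefficients vanishes below the
dimension of $U$. If $U$ is Stein, it is therefore a duality space, with no
condition on the boundary of a compactification. As applications, we show
that very affine manifolds are duality spaces, and we characterize the Stein
varieties with linear fundamental group whose non-abelian Mellin
transformation is t-exact. Starting from a recent counterexample to the
Shafarevich conjecture, we also construct a smooth affine fivefold with large
fundamental group which is not a duality space.
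\end{abstract}

\maketitle

\section{Introduction}

\subsection{Duality and local systems}
Varieties in this paper are complex, quasi-projective and irreducible. Let $U$
be a smooth variety, and put $G=\pi_1(U)$. One calls $U$ a \emph{duality space}
of dimension $n$ if $H^*(U,\Z G)$ is non-zero, torsion-free, and concentrated
in degree $n$; see \cite{BE}. The same condition with $\Z G^{\mathrm{ab}}$ in
place of $\Z G$ defines an \emph{abelian duality space} \cite{DSY}.

Complements of hyperplane arrangements are duality spaces \cite{DJLO}. Denham
and Suciu \cite{DS} gave a general criterion in terms of a smooth
compactification of $U$, and Liu, Maxim and Wang \cite[Theorem 1.1]{LMW4}
extended it to perverse coefficients. For a simple normal crossing boundary,
the criterion has two ingredients:
\begin{enumerate}
\item[(S)] $U$ and all the open strata of the boundary are Stein;
\item[(I)] the local fundamental groups at infinity inject into $G$.
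\end{enumerate}
In \cite{DS}, condition (I) is not assumed. It is asserted in a lemma, in the
stronger form of injectivity into the prounipotent completion of $G$. However,
it does not follow from (S), and it cannot be omitted from
\cite[Theorem 1.1]{DS}, as $\C\subset\mathbb{CP}^1$ shows. It is an explicit
hypothesis in \cite{LMW4}.

\subsection{Large fundamental groups}
Our aim is to replace these conditions at infinity by an intrinsic one.
Following Koll\'ar \cite{Ko}, we say that $U$ has \emph{large fundamental
group} if $\pi_1(C)\to G$ has infinite image for every non-constant morphism
$C\to U$ from a smooth curve. We say that $U$ is \emph{linearly large} if, for
every such morphism, some representation $G\to\GL_N(\C)$ has infinite image on
$\pi_1(C)$. The representation and its rank may depend on $C$. The two notions
agree when $G$ is linear over $\C$.

\begin{theorem}\label{thm:main}
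Let $U$ be a smooth, linearly large variety of dimension $n$. Then
$H^i(U,\Z G)=0$ for all $i<n$. If $U$ is also Stein (for instance, affine),
then $U$ is a duality space of dimension $n$.
\end{theorem}

In particular, whenever (I) holds in the form used in \cite{DS}, the Stein
condition on the boundary strata is superfluous.

\begin{corollary}\label{cor:boundary}
Let $U$ be a smooth Stein variety of dimension $n$, with a simple normal
crossing compactification. Suppose that each local fundamental group at
infinity injects into the prounipotent completion of $G$, or is mapped
injectively by some representation $G\to\GL_N(\C)$. Then $U$ is a duality
space of dimension $n$.
\end{corollary}

The theorem goes well beyond this corollary. For example, it applies to every
smooth affine variety with a quasi-finite morphism to a semi-abelian variety,
or to a quotient of a bounded symmetric domain by a torsion-free arithmetic
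group, however the boundary may look. Since \cite{LMW4} makes no linearity
assumption, its theorem is not a formal consequence of ours. Its examples
(complements of essential linear, toric and elliptic arrangements, and of at
least $n+1$ general hyperplane sections) are all linearly large.

\subsection{Semismall maps and the Mellin transformation}
Theorem \ref{thm:main} comes from a more general vanishing result. For a
morphism $f\colon X\to U$, not necessarily proper, put
$\delta(f)=\dim (X\times_UX)-\dim X$. We call $f$ \emph{semismall} if
$\delta(f)=0$.

\begin{theorem}\label{thm:defect}
Let $f\colon X\to U$ be a morphism of smooth varieties, with $U$ linearly
large. Let $Q$ be a quotient of $\pi_1(X)$ through which
$f_*\colon\pi_1(X)\to\pi_1(U)$ factors. Then, for every local system $L$ of
abelian groups on $X$, of any rank,
\[
H^i(X,\Z Q\otimes L)=0\qquad\text{for all } i<\dim X-\delta(f).
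\]
\end{theorem}

\begin{corollary}\label{cor:alb}
Let $X$ be a smooth variety of dimension $n$ with the homotopy type of an
$n$-dimensional CW complex. If its Albanese map is semismall, then $X$ is both
a duality space and an abelian duality space of dimension $n$. This applies to
every very affine manifold, that is, every smooth closed subvariety of
$(\C^*)^N$.
\end{corollary}

The abelian part of the corollary is due to Liu, Maxim and Wang when the
Albanese map is proper or quasi-finite; see \cite{LMW1} and
\cite[Theorem 7.11]{LMW3}.

For a field $\Bbbk$, the \emph{Mellin transformation} of \cite{LMW4} sends an
algebraically constructible complex $\mathcal P$ on $U$ to
$R\Gamma(U,\mathcal P\otimes\Bbbk G)$. It is t-exact if it sends perverse
sheaves to complexes concentrated in degree $0$.

\begin{theorem}\label{thm:mellin}
Let $U$ be a smooth Stein variety. If $U$ is linearly large, its Mellin
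transformation is t-exact. If the Mellin transformation is t-exact, then $U$
has large fundamental group. Hence, if $G$ is linear over $\C$, the two
properties are equivalent.
\end{theorem}

\subsection{The role of linearity}
It is natural to ask whether every smooth affine variety with large
fundamental group is a duality space. The answer is negative.

\begin{theorem}\label{thm:example}
There is a smooth affine variety of dimension $5$ with large fundamental group
which is not a duality space of any dimension.
\end{theorem}

The construction starts from the fourfold in the recent preprint \cite{OAI}.
No other result of this paper depends on that preprint. We do not know whether
Theorem \ref{thm:main} holds when curves are only assumed to have infinite
image in the profinite completion of $G$.

\subsection{Method and related work}
For projective varieties, vanishing of this kind follows from Artin's theorem
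when the universal cover is Stein \cite{BSS,LMW2}. Stein covers are supplied by
the linear Shafarevich theorems \cite{Ey,EKPR}, which Bakker, Brunebarbe and
Tsimerman \cite{BBT} extended to open varieties. For open $U$, however, this
argument controls $H^*_c(U,\Z G)$, rather than $H^*(U,\Z G)$.

We proceed differently. In \S\ref{sec:induced} we pass to a class of
coefficients for which vanishing can be checked on strata and on fibrations.
We then give a criterion for vanishing in terms of a plurisubharmonic function
that tends to $-\infty$ along fundamental domains. In \S\ref{sec:harmonic} we
build such functions from harmonic bundles, and in \S\ref{sec:fibrations} we
find enough fibrations to which they apply. Several ideas come from the work
on the Shafarevich conjecture: the use of squared distance functions and big
classes \cite{Ey}, of spectral forms and their foliations \cite{Zu,Ey}, and of
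the density of quasi-unipotent local systems \cite{BBT}. In place of harmonic
maps to buildings we use the counting argument of Esnault and Groechenig
\cite{EG}, as developed by de Jong and Esnault \cite{dJE}.

\section{Induced local systems}\label{sec:induced}

\subsection{Depth}
Let $X$ be a smooth variety, let $K$ be a normal subgroup of $\pi_1(X)$, and
put $Q=\pi_1(X)/K$. A $\pi_1(X)$-module $M$ is \emph{$K$-induced} if it has a
grading $M=\bigoplus_{q\in Q}M_q$ with $\gamma M_q=M_{\gamma q}$ for all
$\gamma\in\pi_1(X)$. Equivalently, $M=p_!L$, where $p\colon V\to X$ is the
cover with group $Q$ and $L$ is a local system of abelian groups on $V$. The
module $\Z Q$ is $K$-induced, and so is the tensor product of a $K$-induced
module with any module. Set
\[
\dep(X,K)=\inf\{i \mid H^i(X,M)\neq0\text{ for some $K$-induced }M\}.
\]
If $K\subseteq K'$, then $K$-induced modules are $K'$-induced, so
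$\dep(X,K)\ge\dep(X,K')$. For a map $Z\to X$, let $K_Z$ be the preimage of $K$
in $\pi_1(Z)$. Splitting $Q$ into $\pi_1(Z)$-orbits shows that $K$-induced
modules pull back to $K_Z$-induced modules.

\begin{lemma}\label{lem:depth}
The depth has the following properties.
\begin{enumerate}
\item If $Q$ is infinite, then $\dep(X,K)\ge1$.
\item If $X'\to X$ is a connected finite \'etale cover, then
$\dep(X,K)\ge\dep(X',K_{X'})$.
\item If $f\colon X\to B$ is a smooth morphism and a topological fiber bundle,
with connected fiber $F$, then
$\dep(X,K)\ge\dep(F,K_F)+\dep(B,f_*K)$.
\item If $X$ is the disjoint union of smooth, locally closed subvarieties
$Z_1,\dots,Z_k$, with each $Z_1\cup\dots\cup Z_j$ open, then
$\dep(X,K)\ge\min_j\big(2\codim Z_j+\dep(Z_j,K_{Z_j})\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The support of an invariant element of $M$ is a finite subset of $Q$ that
is stable under translations.

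(2) Let $i=\dep(X,K)$, and let $M$ be $K$-induced with $H^i(X,M)\ne0$. The
natural injection $M\to M\otimes\Z[\pi_1(X)/\pi_1(X')]$ has $K$-induced
cokernel, whose $H^{i-1}$ vanishes. So $H^i(X,M)$ injects into $H^i(X',M)$.

(3) The quotient of $Q$ by the image of $\pi_1(F)$ is
$\overline Q=\pi_1(B)/f_*K$. The coarser grading of $M$ by $\overline Q$ is a
decomposition into $\pi_1(F)$-modules. Since $F$ has finite homotopy type, it
gives a $\overline Q$-grading of $H^q(F,M)$, compatible with the action of
$\pi_1(B)$. Now apply the Leray--Serre spectral sequence.

(4) By the Thom isomorphism, the $i$th cohomology of $Z_1\cup\dots\cup Z_j$
with supports in $Z_j$ is $H^{i-2\codim Z_j}(Z_j,M)$.
\end{proof}

\subsection{A vanishing criterion}
Let $S$ be a smooth affine variety, and let $p\colon V\to S$ be the cover
defined by a normal subgroup $K$. A \emph{tile} is a connected component of
$p^{-1}(T)$, where $T$ is a closed, contractible, semialgebraic subset of $S$.

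\begin{proposition}\label{prop:barrier}
Suppose there is a smooth plurisubharmonic function $v$ on $V$ such that
\begin{enumerate}
\item $v$ is bounded below on the preimage of each compact subset of $S$;
\item for each $c\in\R$, the set $\{v\ge c\}$ meets each tile in a compact set.
\end{enumerate}
Then $\dep(S,K)\ge\dim S$.
\end{proposition}

\begin{proof}
Let $n=\dim S$ and $M=p_!L$. Choose a semialgebraic triangulation of a
projective compactification of $S$ in which the boundary is a full subcomplex,
and let $S_0$ be the union of the simplices disjoint from the boundary. The
linear deformation retraction $S\to S_0$ preserves $\sigma\cap S$ for each
closed simplex $\sigma$. It lifts to a deformation retraction
$r\colon V\to V_0=p^{-1}(S_0)$. If $C\subset V_0$ is compact, then $r^{-1}(C)$
lies in finitely many tiles. Since $S_0$ is compact,
\[
H^i(S,M)=H^i(S_0,M)=H^i_c(V_0,L).
\]
Choose $c<\inf_{V_0}v$, and put $P=\{v\ge c\}\supseteq V_0$. A class
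$x\in H^i_c(V_0,L)$ comes from a class supported in a compact set $C$. Its
pull-back under $r$ is supported in $r^{-1}(C)$, which meets $P$ in a compact
set. Hence $x$ is the restriction of a class in $H^i_c(P,L)$.

By Poincar\'e duality, $H^i_c(P,L)=H_{2n-i}(V,O;L)$, where $O=\{v<c\}$. We show
that $H_j(V,O;L)=0$ for $j>n$; this is the theorem of Andreotti and Narasimhan
on Runge pairs \cite{AN}, with local coefficients. As a cover of a Stein
manifold, $V$ has a smooth, strictly plurisubharmonic exhaustion $\psi\ge0$.
The boundary of a given relative cycle lies in a compact set $C'\subset O$.
Choose a smooth, convex, non-decreasing function $\chi$ which vanishes on
$(-\infty,\max_{C'}v]$ and satisfies $\chi(c)>\max_{C'}\psi+2$. Then
$\psi+\chi\circ v$ is a strictly plurisubharmonic exhaustion. After a small
perturbation, it is a Morse function with a regular sublevel set $V'$ such
that $C'\subset V'\subset O$. Its critical points have index at most $n$, so
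$H_j(V,V';L)=0$ for $j>n$. The given cycle is therefore a relative boundary.
\end{proof}

\section{Harmonic bundles}\label{sec:harmonic}

\subsection{Background}
Let $\tau\colon\pi_1(X)\to\GL_N(\C)$ be a representation, where $X$ is a smooth
variety. A \emph{good compactification} of $X$ is a smooth projective one with
simple normal crossing boundary. We call $\tau$ \emph{quasi-unipotent} if the
eigenvalues of the meridians of the boundary are roots of unity. This does not
depend on the compactification, and it is preserved by pull-back. It descends
along dominant morphisms, because a general curve in the target lifts after a
finite cover. We use the following facts.

\begin{enumerate}
\item[(H1)] The representation $\tau$ is semisimple if and only if its flat
bundle has a tame, pure imaginary, pluriharmonic metric $h$. Such a metric is
unique up to a flat automorphism, and it is compatible with pull-backs, tensor
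products and direct summands \cite[Part 5]{Mo1}. We write $(E,\theta,h)$ for
the associated Higgs bundle, so that the flat connection is
$\partial_h+\bar\partial+\theta+\theta^*$.

\item[(H2)] The characteristic polynomial of $\theta$ has logarithmic symmetric
differentials as coefficients. If $\tau$ is quasi-unipotent, the residues of
$\theta$ have only zero eigenvalues. In that case, for $|t|=1$, the harmonic
bundle $(E,t\theta,h)$ is again tame and pure imaginary, and its meridians
have the same eigenvalues as those of $\tau$. See \cite[table on p.~720]{Si1}.

\item[(H3)] For a harmonic bundle on the unit disc, if the eigenvalues of
$\theta(\partial_z)$ are bounded by $\mu$, then $|\theta(\partial_z)|_h\le
C(1+\mu)$ at the origin, with $C$ depending only on the rank. This is Simpson's
main estimate \cite{Si1}; see \cite[\S2.1]{Mo2}.

\item[(H4)] If $s$ is a holomorphic section of a harmonic bundle and
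$\theta s=0$, then $\log|s|^2$ is plurisubharmonic. On a holomorphic disc one
has $\partial_z\partial_{\bar z}|s|^2=|\partial_hs|^2+|\theta^*s|^2$, so $s$
is flat if $|s|$ is constant. See \cite[\S4]{Si1}.
\end{enumerate}

The metric $h$ is an equivariant pluriharmonic map $u$ to the non-positively
curved space $\GL_N(\C)/\mathrm U(N)$, with differential a constant multiple of
$\theta+\theta^*$. The form $\omega_\tau=i\tr(\theta\wedge\theta^*)$ is closed
and semipositive. The Hessian of the squared distance from a point $o$ is at
least twice the metric. Hence, for a suitable constant $c>0$,
\begin{equation}\label{eq:phi}
\phi=c\,d(u,o)^2\quad\text{satisfies}\quad dd^c\phi\ge\omega_\tau .
\end{equation}
We normalize $dd^c$ so that $dd^c\log|z|^2$ is the Dirac mass at $0$.

Let $Y$ be a good compactification, with boundary $D=\sum D_j$. Choose
defining sections $s_j$ of small norm and a K\"ahler form $\Omega$ on $Y$, and
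put $\lambda=\sum_j\log(-\log|s_j|^2)$. Then $\omega_P=\Omega-dd^c\lambda$ is
a K\"ahler form of Poincar\'e type on $X$, and this identity holds on $Y$ as
an identity of currents with no mass on $D$. If $\tau$ is semisimple and
quasi-unipotent, then
\begin{equation}\label{eq:poincare}
\omega_\tau\le C\omega_P,\quad\text{and so $u$ is Lipschitz for $\omega_P$.}
\end{equation}
Indeed, in coordinates adapted to $D$, the eigenvalues of
$\theta(z_j\partial_j)$ are $O(|z_j|^{1/N})$ in the boundary directions, by
(H2), and those of $\theta(\partial_k)$ are bounded in the other directions.
It remains to apply (H3) to hyperbolic discs of fixed radius in each
coordinate direction.

\subsection{Immersive representations}
We call a representation \emph{immersive} if it is semisimple and
quasi-unipotent, and if $\theta\colon T_X\to\End E$ is injective at some
point. This property passes to dense open subsets.

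\begin{proposition}\label{prop:immersive}
If $\tau$ is an immersive representation of $\pi_1(X)$, then $X$ contains a
dense affine open subset $S$ with $\dep(S,(\ker\tau)_S)\ge\dim S$.
\end{proposition}

\begin{proof}
By \eqref{eq:poincare}, the form $\omega_\tau$ has finite mass. By the
Skoda--El Mir theorem, its extension by zero is a closed positive current on
$Y$. Write it as $\alpha+dd^cw_0$, with $\alpha$ smooth and $w_0$ smooth on
$X$. Since $C\omega_P-\omega_\tau\ge0$ on $Y$, the function $-C\lambda-w_0$ is
quasi-plurisubharmonic, hence bounded above. Thus $-w_0\le C\lambda+C'$.

The form $\omega_\tau$ is positive definite somewhere. A closed positive
current whose absolutely continuous part has positive top-degree mass has a
big class \cite[\S4]{Bo1}. By Demailly's regularization \cite{Dem}, there is a
function $w_1$, bounded above and smooth outside a proper algebraic subset of
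$Y$, such that $\alpha+dd^cw_1\ge\varepsilon\Omega$ for some $\varepsilon>0$.
Let $H=\{s=0\}$ be an ample divisor containing this subset and $D$, and put
$S=Y\setminus H$. For small $\delta>0$, the function
\[
v=\phi+w_1-w_0+\delta\log|s|^2
\]
is smooth on the cover of $S$ defined by $\ker\tau$. It is plurisubharmonic
there, by \eqref{eq:phi}. It is bounded below over compact sets, since
$\phi\ge0$.

Cover $X$ by finitely many simply connected, semialgebraic products of sectors
and discs. In each of them, any point is joined to a base point by a path of
$\omega_P$-length $O(1+\lambda)$. A semialgebraic set meets each of them in
finitely many connected components, so a tile maps into finitely many of their
lifts. By \eqref{eq:poincare}, it follows that $\phi=O((1+\lambda)^2)$ on each
tile. As $H\supseteq D$, we have $\lambda=O(\log\log|s|^{-2})$ when $|s|\to0$.
So $v\to-\infty$ on each tile as $|s|\to0$, and Proposition \ref{prop:barrier}
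applies.
\end{proof}

The following definition records what the main induction will need.

\begin{definition}\label{def:reduction}
Let $Z$ be a smooth variety and $K$ a normal subgroup of $\pi_1(Z)$. A
\emph{reduction} of $(Z,K)$ consists of
\begin{enumerate}
\item a dominant, generically finite morphism $Z'\to Z$, with $Z'$ smooth;
\item a dominant morphism $f\colon Z'\to B$ with connected general fiber, where
$B$ is smooth and $\dim B\ge1$;
\item a representation $\sigma$ of $\pi_1(B)$ that is trivial on $f_*K_{Z'}$,
such that either $\sigma$ is immersive, or $B$ is a curve and $\sigma$ has
infinite image.
\end{enumerate}
\end{definition}

A reduction remains one when $Z'$ and $B$ are shrunk, or when $K$ is replaced
by a smaller normal subgroup. To construct one, we may replace $Z$ by any
smooth, generically finite cover.

\subsection{Non-nilpotent Higgs fields}
We begin with a consequence of the Hodge index theorem.

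\begin{lemma}\label{lem:index}
Let $F$ be a smooth projective variety of dimension $e$, and let $W$ be a space
of holomorphic $1$-forms on $F$ of generic rank $r<e$. Assume that the
foliation $\ker W$ has no non-constant rational first integral. Let $R$ be an
effective $\R$-divisor such that
\begin{enumerate}
\item on each component of $R$, some non-zero element of $W$ pulls back to zero;
\item $R$ is cohomologous to a closed positive current whose generic Lelong
number along every prime divisor is zero.
\end{enumerate}
Then $R=0$.
\end{lemma}

\begin{proof}
Suppose $R\ne0$, so that $r\ge1$. Choose generically independent forms
$\eta_1,\dots,\eta_r\in W$. Any $\eta\in W$ can be written as
$\sum c_j\eta_j$, with rational functions $c_j$. Differentiating gives
$dc_j\wedge\eta_1\wedge\dots\wedge\eta_r=0$. So the $c_j$ are first integrals,
hence constants, and $\dim W=r$.

Put $\omega=i\sum\eta_j\wedge\bar\eta_j$. Let $s\le r-1$ be the largest generic
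rank of $W$ on a component $R_j$ of $R$. For a K\"ahler form $\Omega$, consider
the form
\[
q(x,y)=\int_Fx\wedge y\wedge\omega^s\wedge\Omega^{e-s-2}
\]
on $H^{1,1}(F,\R)$. It has at most one positive eigenvalue, by the mixed
Hodge--Riemann relations \cite{DN} and a passage to the limit. Thus, if
$q(x,x)>0$, $q(x,y)=0$ and $q(y,y)\ge0$, then $y$ lies in the radical of $q$.
By the choice of $s$, we have $q(\omega,R_j)=0$ for all $j$, and
$q(R,\Omega)>0$. By (2), the class of $R$ restricts to a pseudo-effective class
on each prime divisor \cite[Proposition 2.4]{Bo2}. So $q(R,R_j)\ge0$ for all
$j$.

If $s\le r-2$, then $q(\omega,\omega)>0$. This puts $R$ in the radical of $q$,
a contradiction. Hence $s=r-1$ and $q(\omega,\omega)=0$. Choose a non-zero
$\beta\in W$ which vanishes on a component of rank $s$, and let $R'$ be the
part of $R$ on which $\beta$ vanishes. If $R_j$ is a component of $R'$ and
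$R_k$ is not, then two independent elements of $W$ vanish on $R_j\cap R_k$.
So $q(R_j,R_k)=0$, and therefore $q(R',R')=q(R,R')\ge0$.

Choose $c>0$ with $q(R'-c\omega,\Omega)=0$. Since
$q(R'-c\omega,R'-c\omega)=q(R',R')\ge0$, the class $R'-c\omega$ lies in the
radical. For any holomorphic $1$-form $\xi$ which vanishes on the components
of $R'$, we get
\[
0=q(R',i\xi\wedge\bar\xi)
=c\int_Fi\xi\wedge\bar\xi\wedge\omega^r\wedge\Omega^{e-r-1}.
\]
Hence $\xi\wedge\eta_1\wedge\dots\wedge\eta_r=0$. These forms $\xi$ are exactly
the pull-backs of the $1$-forms on the quotient $A$ of $\Alb(F)$ by the abelian
subvariety generated by differences of points lying on a common component of
$R'$. Since $\beta$ is one of them, $F\to A$ is non-constant. It is constant
along the leaves of $\ker W$, contrary to our assumption.
\end{proof}

\begin{proposition}\label{prop:nonnilp}
Let $\bH$ be a connected, simple algebraic group of adjoint type, and let
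$\tau\colon\pi_1(Z)\to\bH\subset\GL(\mathfrak h)$ be Zariski dense and
quasi-unipotent. If its Higgs field $\theta$ is not nilpotent, then
$(Z,\ker\tau)$ has a reduction.
\end{proposition}

\begin{proof}
Generically finite covers preserve the hypotheses. The components of $\theta$
commute, so after such a cover its characteristic polynomial splits into
linear factors. Let $\eta_1,\dots,\eta_k$ be the distinct eigenforms. By (H2),
they are holomorphic on any good compactification. Since $\tr\theta=0$, we have
$k\ge2$. Let $W$ be their span, and $\F=\ker W$. If $\F$ has rank zero, then
$\tau$ is immersive and we are done. Assume that $\F$ has positive rank.

By \cite{Bon}, there is a dominant rational map whose very general fiber is
the Zariski closure of a leaf of $\F$. Shrink $Z$ so that the $\eta_j$ are
pairwise distinct at every point, and so that this map extends to a morphism
$f\colon Y\to\overline B$ on a good compactification. Let $F$ be a very general
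fiber. The restriction $W_F$ of $W$ to $F$ has generic rank less than
$\dim F$, and $\ker W_F$ has no non-constant rational first integral.

Let $\Pi\in\End E$ be the spectral projector of $\theta$ for $\eta_1$. It is
holomorphic on $Z$, it commutes with $\theta$, and $\Pi\ne0,1$. For a tangent
vector $\xi$ on which the $\eta_j$ take distinct values, $\Pi$ is a spectral
projector of $\theta(\xi)$. So $|\Pi|_h$ is bounded by a polynomial in
$|\theta(\xi)|_h$ and the inverse gaps between the $\eta_j(\xi)$. This has two
consequences.
\begin{enumerate}
\item[(a)] The norm $|\Pi|_h$ is bounded by a negative power of the distance to
$Y\setminus Z$. To see this, apply (H3) on discs of radius comparable to that
distance, and bound the gaps by the {\L}ojasiewicz inequality.
\item[(b)] If the $\eta_j$ have pairwise distinct pull-backs to a boundary
component $D_0$, then $|\Pi|_h$ is bounded near the general point of $D_0$. To
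see this, apply (H3) on discs of fixed radius parallel to $D_0$.
\end{enumerate}

By (H4), the function $\psi=\log|\Pi|_h^2\ge0$ is plurisubharmonic on
$F\cap Z$. By (a), if $s$ is a local equation of the boundary and $m$ is large,
then $\psi+m\log|s|^2$ extends to a plurisubharmonic function. Siu's
decomposition gives $dd^c\psi=T-[R]$ on $F$. Here $T$ is closed and positive,
with zero generic Lelong numbers along divisors, and $R$ is an $\R$-divisor
supported on the boundary. Since $\psi\ge0$, the divisor $R$ is effective.

By (b), each component of $R$ lies in a boundary component $D_0$ that dominates
$\overline B$, and on which some $\beta=\eta_j-\eta_l\neq0$ pulls back to
zero. We have $\beta|_F\ne0$: otherwise $\beta$ would be the pull-back of a
non-zero form on an open subset of $\overline B$, and could not vanish on
$D_0$. Lemma \ref{lem:index} now gives $R=0$. Thus $\psi$ extends to a
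plurisubharmonic function on $F$, and is constant. By (H4), $\Pi$ is flat on
$F\cap Z$, so $\pi_1(F\cap Z)$ acts reducibly on $\mathfrak h$.

Choose a smooth, dense open set $B\subseteq\overline B$ over which
$Z'=Z\cap f^{-1}(B)$ is a fiber bundle. The Zariski closure of
$\tau(\pi_1(F\cap Z))$ is a proper normal subgroup of $\bH$, so it is trivial.
Hence $\tau|_{Z'}=f^*\sigma$, where $\sigma$ is semisimple and quasi-unipotent,
and $\dim B\ge1$. At a general point,
$T_{Z'/B}\subseteq\ker\theta\subseteq\F\subseteq T_{Z'/B}$. So $\sigma$ is
immersive.
\end{proof}

\subsection{Discrete monodromy}
The next argument is the usual one for the properness of period maps, due to
Griffiths.

\begin{proposition}\label{prop:vhs}
Let $\tau$ be a semisimple, quasi-unipotent representation of $\pi_1(Z)$ with
infinite discrete image $\Gamma$. Suppose that $E$ has a holomorphic unitary
automorphism $a$ with $a\theta a^{-1}=t\theta$, where $t$ is not a root of
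unity. Then $(Z,\ker\tau)$ has a reduction.
\end{proposition}

\begin{proof}
By Selberg's lemma, we may assume that $\Gamma$ is torsion-free. In a good
compactification $Y$, let $Z^+$ be the complement of those boundary components
whose meridians act non-trivially. Then $\tau$ and its harmonic bundle extend
to $Z^+$, and so does $a$, being bounded. The eigenbundles of $a$ make $\tau$ a
polarized complex variation of Hodge structure \cite[\S4]{Si2}. We obtain a
holomorphic period map $\Phi\colon Z^+\to\Gamma\backslash\mathcal D$, with
differential $\theta$. The group $\Gamma$ acts freely and properly on
$\mathcal D$.

The map $\Phi$ is proper. Indeed, if $z_j$ tends to a point of
$Y\setminus Z^+$, there are loops at $z_j$ with non-trivial monodromy whose
$\omega_P$-lengths tend to $0$. By \eqref{eq:poincare}, non-trivial elements of
$\Gamma$ move $u(\tilde z_j)$ by amounts tending to $0$. So $\Phi(z_j)$ leaves
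every compact set.

Let $b$ be the generic rank of $\Phi$; since $\Gamma$ is infinite, $b\ge1$.
Let $F$ be a component of a general fiber. It is a projective submanifold of
$Y$ with trivial normal bundle of rank $b$, and it moves in the
$b$-dimensional family of nearby fibers. So the Hilbert scheme of $Y$ is
smooth of dimension $b$ at $[F]$, and agrees there with this family. Let $B$
be a small Zariski neighborhood of $[F]$, and $Z'\to B$ the universal family.
Then $Z'\to Z^+$ is dominant and generically finite. Since $\Phi$ is constant
on $F$, the representation $\tau$ is trivial on $\pi_1(F)$, and descends to a
representation $\sigma$ of $\pi_1(B)$. Near $F$, the kernel of $\theta$ is
$T_{Z'/B}$, so $\sigma$ is immersive. Finally, restrict $Z'$ to the preimage
of $Z$.
\end{proof}

\section{Fibrations and vanishing}\label{sec:fibrations}

In this section $g\colon Z\to U$ is a morphism of smooth varieties,
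$G=\pi_1(U)$, and $K_Z=\ker(\pi_1(Z)\to G)$. For a representation $\rho$ of
$G$, let $\bH_\rho$ be the identity component of the Zariski closure of
$\rho(\pi_1(Z))$.

\subsection{Abelian quotients}
The kernel of a character of $\pi_1(Z)$ need not be related to any algebraic
map. For characters that come from $U$, the Galois action provides such a map.

\begin{lemma}\label{lem:abelian}
If $\bH_\rho$ is not perfect for some $\rho\colon G\to\GL_N(\C)$, then
$(Z,K_Z)$ has a reduction.
\end{lemma}

\begin{proof}
After a finite \'etale cover, $\rho(\pi_1(Z))\subset\bH_\rho$. Choose a
surjection from $\bH_\rho$ to $\mathbb G_m$ or $\mathbb G_a$. These data are
defined over a finitely generated ring, which embeds in $\Z_\ell$ for some
prime $\ell$ \cite{Ca}. Then $\rho$ extends continuously to the profinite
completion $\widehat G$. Taking a logarithm in the case of $\mathbb G_m$, we
get a non-zero continuous homomorphism $\widehat\pi_1(Z)\to\Q_\ell$ that
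vanishes on $\ker(\widehat\pi_1(Z)\to\widehat G)$. Let
$W_\ell\subseteq H^1(Z,\Q_\ell)$ be the space of all such homomorphisms, and
let $W\subseteq H^1(Z,\Q)$ be the annihilator of $K_Z$. Then
$0\neq W_\ell\subseteq W\otimes\Q_\ell$.

Choose a finitely generated field $k$ over which $g$, a base point, a good
compactification $Y$ of $Z$, and its boundary components are defined. The
Galois group of $k$ preserves the kernel above, and hence $W_\ell$. We claim
that there is a non-constant morphism $a\colon Z\to A$ which kills $K_Z$,
where $A$ is an abelian variety or $\C^*$.

Suppose first that $W_\ell\cap H^1(Y,\Q_\ell)\ne0$, and put $A=\Alb(Y)$. By
Faltings \cite[Chapter VI]{FW}, $H^1(A,\Q_\ell)$ is a semisimple Galois module
whose endomorphisms all come from $\End(A)\otimes\Q_\ell$. So some non-zero
$\varphi\in\End(A)\otimes\Q_\ell$ maps $H^1(A,\Q_\ell)$ into
$W\otimes\Q_\ell$. This is a rational linear condition on $\varphi$, so it has
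a non-zero solution in $\End(A)$. Take $a=\varphi\circ\mathrm{alb}$.

Otherwise, the residues embed $W_\ell(1)$ in a trivial Galois module. By Kummer
theory and the Mordell--Weil--N\'eron theorem, the invariants of
$H^1(Z,\Q_\ell(1))$ are spanned by classes of invertible regular functions
\cite[\S5]{Ja}. These classes span a rational subspace, which must therefore
meet $W$ non-trivially. This gives $a\colon Z\to\C^*$, and proves the claim.

After shrinking $Z$, factor $a$ as $Z\to B\to A$, where $Z\to B$ has connected
fibers and $B\to A$ is an immersion of a smooth variety. If $A=\C^*$, pull back
a faithful character of $\pi_1(\C^*)$ to the curve $B$. If $A$ is an abelian
variety, pull back the sum of the characters
$\gamma\mapsto\exp\operatorname{Re}\int_\gamma\eta_j$, where the $\eta_j$ form
a basis of $H^0(A,\Omega^1_A)$. Its Higgs field is a non-zero multiple of
$\operatorname{diag}(\eta_j)$, so it is immersive.
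\end{proof}

\subsection{An integrality result}
Fix positive integers $N$ and $m$. For an algebraically closed field $k$ of
characteristic zero, let $\Sigma(k)$ be the set of irreducible representations
$\rho\colon G\to\GL_N(k)$ such that $(\det\rho)^m=1$ and the eigenvalues of the
meridians are $m$th roots of unity. These are the points of a scheme $\Sigma$
of finite type over $\Q$.

\begin{lemma}\label{lem:integral}
Suppose that the set $\mathcal X$ of characters $\tr(g^*\rho)$, for
$\rho\in\Sigma(\C)$, is finite. Then their values are algebraic integers.
\end{lemma}

\begin{proof}
The character of $g^*\rho$ is constant on each geometric component of $\Sigma$.
So it has values in $\Qbar$, and the same set $\mathcal X$ is obtained from
$\Sigma(k)$ for every $k\supseteq\Qbar$. Fix a prime $\ell'$. It suffices to
find $|\mathcal X|$ members of $\Sigma(\Qbar_{\ell'})$ with values in
$\GL_N(\Zbar_{\ell'})$ whose pull-backs to $Z$ have distinct characters.

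Spread out $g$, with compatible good compactifications, over an integral
scheme $S$ of finite type and flat over $\Z$. For a closed point $s\in S$, the
specialization maps from $\pi_1(Z)$ and $\pi_1(U)$ to the tame fundamental
groups of $Z_{\bar s}$ and $U_{\bar s}$ have dense image and commute with $g$.
Call $\rho\in\Sigma(\Qbar_\ell)$ \emph{arithmetic at $s$} if it comes from a
tame lisse sheaf on $U_{\bar s}$ that descends, with determinant of finite
order, to a finite extension of the residue field. Such a $\rho$ is conjugate
into $\GL_N(\Zbar_\ell)$. We use two results, both contained in
\cite[\S2.2]{dJE}.
\begin{enumerate}
\item[(a)] Consider the moduli scheme of irreducible representations with a
given torsion determinant and given quasi-unipotent conjugacy classes at
infinity. Let $\mathcal M^\circ$ be the locus where its reduced subscheme is
smooth over $\Z$, and let $z\in\mathcal M^\circ$ be a closed point of residue
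characteristic $\ell\ge3$. Then, for all $s$ in a dense open subset of $S$,
the point $z$ lifts to a $\Zbar_\ell$-point that is arithmetic at $s$.
\item[(b)] Let $\ell$ and $\ell'$ be invertible at $s$, and fix an isomorphism
$\Qbar_\ell\cong\Qbar_{\ell'}$. Each $\rho\in\Sigma(\Qbar_\ell)$ that is
arithmetic at $s$ has a companion $\rho'\in\Sigma(\Qbar_{\ell'})$, arithmetic
at $s$, with matching Frobenius polynomials. (The existence of companions is
due to Lafforgue \cite{La} and Drinfeld \cite{Dr}.)
\end{enumerate}

Finitely many moduli schemes as in (a) account for $\Sigma$, and
$\mathcal M^\circ$ is dense in the generic fiber of each. For each
$\chi\in\mathcal X$, choose a $\Qbar$-point of some $\mathcal M^\circ$ that
gives $\chi$. For large $\ell$, these points reduce to closed points of
$\mathcal M^\circ$ modulo a place above $\ell$, and the members of $\mathcal X$
remain distinct modulo that place. Apply (a), with a common point $s$ of
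residue characteristic different from $\ell$ and $\ell'$. Conjugating by
$\operatorname{Gal}(\Qbar_\ell/\Q_\ell)$ if necessary, we obtain
representations $\rho_\chi$, arithmetic at $s$, with
$\tr(g^*\rho_\chi)\equiv\chi$. Their pull-backs to $Z$ are pairwise
non-isomorphic.

Let $\mathcal E_\chi$ be the corresponding sheaves on $Z_s$, over a common
finite field. They are pure of weight $0$ \cite{La}, and so geometrically
semisimple \cite{De}. The dimension $h(\chi,\chi')$ of
$\Hom_{Z_{\bar s}}(\mathcal E_\chi,\mathcal E_{\chi'})$ equals that of the top
cohomology with compact supports of
$\mathcal E_\chi^\vee\otimes\mathcal E_{\chi'}$. By \cite{De}, this is the
number of poles of weight $2\dim Z$ of its $L$-function, so it is unchanged on
passing to companions. Two of the sheaves are geometrically isomorphic exactly
when $h(\chi,\chi)+h(\chi',\chi')=2h(\chi,\chi')$. Hence the companions
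$\rho'_\chi$ have pairwise non-isomorphic, semisimple pull-backs to $Z$, as
required.
\end{proof}

\subsection{A fibration result}

\begin{proposition}\label{prop:key}
If some representation $\rho_0\colon G\to\GL_N(\C)$ has infinite image on
$\pi_1(Z)$, then $(Z,K_Z)$ has a reduction.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:abelian}, we may assume that $\bH_\rho$ is perfect for every
$\rho$. Then $g^*\rho_0$ is not virtually solvable. This is a Zariski open
condition on $\rho_0$. Indeed, a virtually solvable subgroup of $\GL_N(\C)$ has
a triangularizable subgroup of index bounded in terms of $N$ \cite{We}, so
virtual solvability amounts to being trivial on a fixed subgroup of
$\pi_1(Z)$.

Quasi-unipotent representations are Zariski dense in $\Hom(G,\GL_N(\C))$, by
Esnault and Kerz \cite{EK}. So we may assume that $\rho_0$ is quasi-unipotent.
Passing to a suitable constituent, we may also assume that it is irreducible.
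A power of $\det\rho_0$ lies in the identity component of the character group
of a good compactification of $U$, which is divisible. After twisting by a
character of that compactification, $\det\rho_0$ has finite order. Thus
$\rho_0\in\Sigma(\C)$ for suitable $N$ and $m$. For each $\rho\in\Sigma(\C)$,
the pull-back $g^*\rho$ is semisimple by (H1). So $\bH_\rho$ is reductive and
perfect, hence semisimple.

\emph{Case 1: some $g^*\rho$, with $\rho\in\Sigma(\C)$, has non-nilpotent Higgs
field.} After a finite \'etale cover, $g^*\rho$ has values in $\bH_\rho$. Each
irreducible representation of $\bH_\rho$ has a tensor power that is trivial on
the center. That power is a summand of a sum of tensor powers of the adjoint
representation. By (H1), the Higgs field on some simple ideal of the Lie
algebra of $\bH_\rho$ is therefore not nilpotent. Proposition
\ref{prop:nonnilp} gives the reduction.

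\emph{Case 2: all these Higgs fields are nilpotent.} By (H3), their norms are
bounded on compact subsets of $Z$, independently of $\rho$. So is the parallel
transport around any fixed loop $\gamma$ in $Z$. The regular function
$\rho\mapsto\tr\rho(g_*\gamma)$ is thus bounded on $\Sigma(\C)$, and so is
constant on each component. Hence the set $\mathcal X$ of Lemma
\ref{lem:integral} is finite.

Let $\tau$ be the direct sum of the representations $g^*\rho$, one for each
member of $\mathcal X$. Its image is infinite. Its character is Galois
invariant, and so takes values in $\Z$ by Lemma \ref{lem:integral}. The trace
form is non-degenerate on the semisimple algebra spanned by the image of
$\tau$. Pairing with a basis chosen from this image embeds the image in a
lattice, so the image is discrete.

For $\rho\in\Sigma(\C)$ and $|t|=1$, let $\rho_t$ be the monodromy of
$(E,t\theta,h)$ on $U$. It is irreducible by (H1). It has the same determinant
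as $\rho$, since $\tr\theta=0$. So $\rho_t\in\Sigma(\C)$, by (H2). As
$\mathcal X$ is finite and $\rho_t$ is continuous in $t$, we have
$g^*\rho_t\cong g^*\rho$. By the uniqueness in (H1), this isomorphism may be
chosen to be an isometry. It is then a holomorphic unitary automorphism of
$g^*E$ which carries $\theta$ to $t\theta$. Taking $t$ of infinite order, we
may apply Proposition \ref{prop:vhs} to $\tau$.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{thm:depth}
If $U$ is linearly large and $g\colon Z\to U$ is quasi-finite, then
$\dep(Z,K_Z)\ge\dim Z$.
\end{theorem}

\begin{proof}
We use induction on $d=\dim Z$; the case $d=0$ is trivial. Let $d\ge1$. If
$Z^\circ\subseteq Z$ is a dense open subset, then the induction hypothesis
applies to the strata of its complement. By Lemma \ref{lem:depth}(4), the
assertion for $Z^\circ$ implies the assertion for $Z$. By Lemma
\ref{lem:depth}(2), so does the assertion for a finite \'etale cover.

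Since $Z$ contains a curve, Proposition \ref{prop:key} gives a reduction
$(f\colon Z'\to B,\sigma)$. Shrink $Z'$ so that it is a finite \'etale cover of
an open subset of $Z$. By the preceding remarks, it suffices to treat one dense
open subset of $Z'$.

Shrink $B$ so that $f$ is smooth and is a topological fiber bundle, with
connected fiber $F$. Shrinking once more, we may assume that
$\dep(B,\ker\sigma)\ge\dim B$. This follows from Proposition
\ref{prop:immersive} if $\sigma$ is immersive, and from Lemma
\ref{lem:depth}(1) otherwise. The fiber $F$ is quasi-finite over $U$ and has
dimension less than $d$. Since $f_*K_{Z'}\subseteq\ker\sigma$, Lemma
\ref{lem:depth}(3) and the induction hypothesis give
\[
\dep(Z',K_{Z'})\ge\dim F+\dim B=d.\qedhere
\]
\end{proof}

\section{Applications}

\subsection{Duality spaces}

\begin{proof}[Proof of Theorem \ref{thm:defect}]
Let $n=\dim X$ and $K=\ker f_*$. The module $\Z Q\otimes L$ is $K$-induced. By
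Noetherian induction, we may stratify $X$ as in Lemma \ref{lem:depth}(4) so
that, on each stratum $Z$, the map $f$ factors as $Z\to B\to U$. Here $Z\to B$
is a smooth fiber bundle with connected fibers, and $B$ is smooth and
quasi-finite over $U$. By Theorem \ref{thm:depth} and Lemma
\ref{lem:depth}(3), we have $\dep(Z,K_Z)\ge\dim B$. Moreover,
\[
2\dim Z-\dim B\le\dim(X\times_UX)=n+\delta(f).
\]
Hence $2\codim Z+\dep(Z,K_Z)\ge n-\delta(f)$, and Lemma \ref{lem:depth}(4)
applies.
\end{proof}

\begin{proof}[Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:alb}]
In Theorem \ref{thm:defect}, suppose that $\delta(f)=0$, and put $n=\dim X$.
Taking $L=\Z$ gives $H^i(X,\Z Q)=0$ for $i<n$. Taking $L=\Z/p$ shows that
$H^n(X,\Z Q)$ is torsion-free. Suppose also that $X$ has the homotopy type of
an $n$-dimensional complex, as it does if it is Stein. Then $H^i(X,\Z Q)=0$ for
$i>n$. The remaining group $H^n(X,\Z Q)$ is non-zero. Otherwise, the finite
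free $\Z Q$-complex that computes these groups would be contractible, which
would force $H^0(X,\Z)=0$.

For Theorem \ref{thm:main}, take $f=\mathrm{id}$ and $Q=G$. For Corollary
\ref{cor:alb}, take $f$ to be the Albanese map, and $Q=\pi_1(X)$ or
$Q=H_1(X,\Z)$. A semi-abelian variety is linearly large, because a non-constant
map to it from a curve is non-zero on rational first homology. The Albanese
map of a very affine manifold is injective.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:boundary}]
Since $U$ is Stein, a non-constant map $C\to U$ has a puncture that tends to
the boundary. A loop around this puncture gives a non-zero element of a local
fundamental group $\Z^r$. By hypothesis, it has infinite order in a linear
representation of $G$, or in a finitely generated, torsion-free nilpotent
quotient of $G$. Such a quotient is linear. So $U$ is linearly large.
\end{proof}

\subsection{The Mellin transformation}

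\begin{proof}[Proof of Theorem \ref{thm:mellin}]
Let $U$ be linearly large and let $\mathcal P$ be perverse. Then
$\mathcal P\otimes\Bbbk G$ is a weakly constructible perverse sheaf. Its
cohomology vanishes in positive degrees by Artin's theorem for Stein manifolds
\cite[Theorem 10.3.8]{KS}. Choose a stratification such that, for each stratum
$\iota\colon Z\to U$, the complex $\iota^!\mathcal P$ has locally constant
cohomology sheaves. These lie in degrees at least $-\dim Z$. We have
$\iota^!(\mathcal P\otimes\Bbbk G)=\iota^!\mathcal P\otimes\Bbbk G$, and the
cohomology sheaves of this complex are $K_Z$-induced. By Theorem
\ref{thm:depth}, its hypercohomology vanishes in negative degrees. The same
then holds for $\mathcal P\otimes\Bbbk G$ on $U$.

Conversely, suppose that $C\to U$ is non-constant and that $\pi_1(C)$ has
finite image in $G$. After filling in some punctures, we get a finite map
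$\nu\colon C\to U$ with the same property. Then $\mathcal P=\nu_*\Bbbk[1]$ is
perverse, and $H^{-1}(U,\mathcal P\otimes\Bbbk G)=H^0(C,\Bbbk G)\ne0$.
\end{proof}

\subsection{An affine fivefold which is not a duality space}
We use the following result \cite[Theorem 1.1]{OAI}: \emph{there exist a smooth
projective fourfold $X_0$ with large fundamental group and a simple abelian
surface $A\subset X_0$ such that $\pi_1(A)\to\pi_1(X_0)$ has infinite cyclic
image.} We also use the Lefschetz theorem \cite[Part II, \S1.2]{GM}: if $X$ is
a smooth, locally closed subvariety of projective space and $H$ is a general
hyperplane, then the pair $(X,X\cap H)$ is $(\dim X-1)$-connected.

\begin{proof}[Proof of Theorem \ref{thm:example}]
Put $X=X_0\times X_0$, $P=A\times A$ and $\Gamma=\pi_1(X)$. The image of
$\pi_1(P)\cong\Z^8$ in $\Gamma$ is isomorphic to $\Z^2$. Let $Y$ be the
intersection of three general members of $|I_P\otimes L|$, where $L$ is
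sufficiently ample. Then $Y$ is a fivefold that contains $P$ as a divisor. It
is smooth away from $P$ and at the general point of $P$. As $P$ has codimension
$4$ in $X$, the Lefschetz theorem shows that $Y\setminus P\to X$ induces
isomorphisms on $\pi_1$ and $\pi_2$.

Choose an ample line bundle $L'$ on $X$ whose sections vanishing on $\Sing Y$
embed $X\setminus\Sing Y$, and let $h$ be a general such section. Define
\[
U_1=Y\cap\{h\ne0\},\qquad P^\circ=P\cap U_1,\qquad U_2=U_1\setminus P^\circ .
\]
Both $U_1$ and $U_2$ are smooth affine fivefolds. They have large fundamental
group, since $X$ does. We show that at least one of them is not a duality
space.

First we compute their fundamental groups. Let $T\to X$ be the complement of
the zero section in the dual of $L'$. Then $T|_{Y\setminus P}$ embeds in an
affine space as a cone, and $U_2$ is its general hyperplane section $\{h=1\}$.
So $\pi_1(U_2)\cong\pi_1(T|_{Y\setminus P})\cong\pi_1(T)$. This group is a
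central extension of $\Gamma$ by the cyclic group generated by the fiber class
$z$. The commutator pairing of the central extension
$\pi_1(T|_P)\to\pi_1(P)$ is $\pm c_1(L'|_P)$, which is non-degenerate. Lift a
non-zero element of $\ker(\pi_1(P)\to\Gamma)$ to $x\in\pi_1(T|_P)$, and choose
$y$ with $[x,y]=z^k$ and $k\ne0$. The image of $x$ in $\pi_1(T)$ is central, so
$z^k=1$ there. Since $\pi_1(U_2)\to\pi_1(U_1)$ is onto, both groups are
extensions of $\Gamma$ by finite groups.

Next, the strict transform of $Y$ in the blow-up of $X$ along $P$ is smooth.
Its canonical bundle is the pull-back of $K_X\otimes L^3$, so it carries a
non-zero holomorphic $5$-form. By Hodge theory, this form has a non-zero class
on every dense Zariski open subset. Hence $H^5(U_j,\C)\ne0$ for $j=1,2$. If
$U_j$ is a duality space, its dimension as such must therefore be $5$.

Suppose that both are duality spaces. The module $\Q\Gamma$ is a direct
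summand of $\Q\pi_1(U_j)$, so $H^i(U_j,\Q\Gamma)=0$ for $i\le4$. The Gysin
sequence
\[
H^{i+1}(U_2,\Q\Gamma)\longrightarrow H^i(P^\circ,\Q\Gamma)\longrightarrow
H^{i+2}(U_1,\Q\Gamma)
\]
gives $H^i(P^\circ,\Q\Gamma)=0$ for $i\le2$. On $P^\circ$, the module
$\Q\Gamma$ is a sum of copies of $R=\Q[\Z^2]$. The Koszul resolution
$0\to R\to R^2\to R\to\Q\to0$ then yields $H^0(P^\circ,\Q)=0$, which is absurd.
\end{proof}

\begin{thebibliography}{LMW22}

\bibitem[AN62]{AN} A.~Andreotti and R.~Narasimhan, \emph{A topological property
of Runge pairs}, Ann. of Math. \textbf{76} (1962).

\bibitem[BBT24]{BBT} B.~Bakker, Y.~Brunebarbe, and J.~Tsimerman, \emph{The
linear Shafarevich conjecture for quasiprojective varieties and algebraicity of
Shafarevich morphisms}, arXiv:2408.16441.

\bibitem[BSS18]{BSS} B.~Bhatt, C.~Schnell, and P.~Scholze, \emph{Vanishing
theorems for perverse sheaves on abelian varieties, revisited}, Selecta Math.
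\textbf{24} (2018).

\bibitem[BE73]{BE} R.~Bieri and B.~Eckmann, \emph{Groups with homological
duality generalizing Poincar\'e duality}, Invent. Math. \textbf{20} (1973).

\bibitem[Bon06]{Bon} P.~Bonnet, \emph{Minimal invariant varieties and first
integrals for algebraic foliations}, Bull. Braz. Math. Soc. \textbf{37} (2006).

\bibitem[Bou02]{Bo1} S.~Boucksom, \emph{On the volume of a line bundle},
Internat. J. Math. \textbf{13} (2002).

\bibitem[Bou04]{Bo2} S.~Boucksom, \emph{Divisorial Zariski decompositions on
compact complex manifolds}, Ann. Sci. \'Ecole Norm. Sup. \textbf{37} (2004).

\bibitem[Ca76]{Ca} J.~W.~S. Cassels, \emph{An embedding theorem for fields},
Bull. Austral. Math. Soc. \textbf{14} (1976).

\bibitem[DJLO11]{DJLO} M.~Davis, T.~Januszkiewicz, I.~Leary, and B.~Okun,
\emph{Cohomology of hyperplane complements with group ring coefficients}, Int.
Math. Res. Not. (2011).

\bibitem[dJE24]{dJE} A.~J. de Jong and H.~Esnault, \emph{Integrality of the
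Betti moduli space}, Trans. Amer. Math. Soc. \textbf{377} (2024);
arXiv:2211.03857.

\bibitem[Del80]{De} P.~Deligne, \emph{La conjecture de Weil II}, Publ. Math.
IH\'ES \textbf{52} (1980).

\bibitem[Dem92]{Dem} J.-P. Demailly, \emph{Regularization of closed positive
currents and intersection theory}, J. Algebraic Geom. \textbf{1} (1992).

\bibitem[DS18]{DS} G.~Denham and A.~I. Suciu, \emph{Local systems on
complements of arrangements of smooth, complex algebraic hypersurfaces}, Forum
Math. Sigma \textbf{6} (2018).

\bibitem[DSY17]{DSY} G.~Denham, A.~I. Suciu, and S.~Yuzvinsky, \emph{Abelian
duality and propagation of resonance}, Selecta Math. \textbf{23} (2017).

\bibitem[DN06]{DN} T.-C. Dinh and V.-A. Nguy\^en, \emph{The mixed
Hodge--Riemann bilinear relations for compact K\"ahler manifolds}, Geom. Funct.
Anal. \textbf{16} (2006).

\bibitem[Dr12]{Dr} V.~Drinfeld, \emph{On a conjecture of Deligne}, Moscow Math.
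J. \textbf{12} (2012).

\bibitem[EG18]{EG} H.~Esnault and M.~Groechenig, \emph{Cohomologically rigid
local systems and integrality}, Selecta Math. \textbf{24} (2018).

\bibitem[EK23]{EK} H.~Esnault and M.~Kerz, \emph{Local systems with
quasi-unipotent monodromy at infinity are dense}, Israel J. Math. \textbf{257}
(2023).

\bibitem[Ey04]{Ey} P.~Eyssidieux, \emph{Sur la convexit\'e holomorphe des
rev\^etements lin\'eaires r\'eductifs d'une vari\'et\'e projective alg\'ebrique
complexe}, Invent. Math. \textbf{156} (2004).

\bibitem[EKPR12]{EKPR} P.~Eyssidieux, L.~Katzarkov, T.~Pantev, and
M.~Ramachandran, \emph{Linear Shafarevich conjecture}, Ann. of Math.
\textbf{176} (2012).

\bibitem[FW84]{FW} G.~Faltings, G.~W\"ustholz, et al., \emph{Rational points},
Vieweg, 1984.

\bibitem[GM88]{GM} M.~Goresky and R.~MacPherson, \emph{Stratified Morse
theory}, Springer, 1988.

\bibitem[Ja90]{Ja} U.~Jannsen, \emph{Mixed motives and algebraic $K$-theory},
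Lecture Notes in Math. 1400, Springer, 1990.

\bibitem[KS90]{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds},
Springer, 1990.

\bibitem[Ko95]{Ko} J.~Koll\'ar, \emph{Shafarevich maps and automorphic forms},
Princeton Univ. Press, 1995.

\bibitem[La02]{La} L.~Lafforgue, \emph{Chtoucas de Drinfeld et correspondance
de Langlands}, Invent. Math. \textbf{147} (2002).

\bibitem[LMW17]{LMW1} Y.~Liu, L.~Maxim, and B.~Wang, \emph{Mellin
transformation, propagation, and abelian duality spaces}, arXiv:1709.02870.

\bibitem[LMW18]{LMW3} Y.~Liu, L.~Maxim, and B.~Wang, \emph{Perverse sheaves on
semi-abelian varieties}, arXiv:1804.05014.

\bibitem[LMW20]{LMW2} Y.~Liu, L.~Maxim, and B.~Wang, \emph{Aspherical
manifolds, Mellin transformation and a question of Bobadilla--Koll\'ar},
arXiv:2006.09295.

\bibitem[LMW21]{LMW4} Y.~Liu, L.~Maxim, and B.~Wang, \emph{Non-abelian Mellin
transformations and applications}, arXiv:2107.05608.

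\bibitem[Mo07]{Mo1} T.~Mochizuki, \emph{Asymptotic behaviour of tame harmonic
bundles and an application to pure twistor $D$-modules}, Mem. Amer. Math. Soc.
\textbf{185} (2007).

\bibitem[Mo16]{Mo2} T.~Mochizuki, \emph{Asymptotic behaviour of certain
families of harmonic bundles on Riemann surfaces}, J. Topol. \textbf{9} (2016).

\bibitem[OAI26]{OAI} OpenAI, \emph{A projective fourfold with large fundamental
group and non-Stein universal cover}, preprint, October 2026,
\url{https://github.com/openai/math}.

\bibitem[Si90]{Si1} C.~Simpson, \emph{Harmonic bundles on noncompact curves},
J. Amer. Math. Soc. \textbf{3} (1990).

\bibitem[Si92]{Si2} C.~Simpson, \emph{Higgs bundles and local systems}, Publ.
Math. IH\'ES \textbf{75} (1992).

\bibitem[We73]{We} B.~A.~F. Wehrfritz, \emph{Infinite linear groups}, Springer,
1973.

\bibitem[Zu96]{Zu} K.~Zuo, \emph{Kodaira dimension and Chern hyperbolicity of
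the Shafarevich maps for representations of $\pi_1$ of compact K\"ahler
manifolds}, J. Reine Angew. Math. \textbf{472} (1996).

\end{thebibliography}

\end{document}
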